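# A Hopf–Lax proof of $L^\infty$ well-posedness for systems with coinciding shocks and rarefactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini proved that a hyperbolic system with Riemann coordinates and coinciding shock and rarefaction curves generates a unique continuous semigroup on $L^\infty$, provided each field is genuinely nonlinear or linearly degenerate. We give a short, self-contained proof. Each genuinely nonlinear field satisfies a min–max formula of Hopf–Lax type, and each linearly degenerate field has a Lagrangian coordinate. These two facts give uniqueness and compactness of entropy solutions, and continuous dependence follows. We use no shift differentials and no stability theory for BV solutions.

## 1. The theorem

Consider a strictly hyperbolic system
$$u_t+f(u)_x=0, \tag{1}$$
with $f$ smooth on an open set $\Omega\subset\mathbb R^n$. The hypotheses are those of [Bi].

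* There are Riemann coordinates $w=(w_1,\dots,w_n)$. Thus $\partial_i f=\lambda_i\partial_i u$, where $\partial_i=\partial/\partial w_i$. An *$i$-curve* is a curve on which only $w_i$ varies.
* Each field is genuinely nonlinear ($k\in G$, $\partial_k\lambda_k>0$) or linearly degenerate ($j\in L$, $\partial_j\lambda_j=0$).
* Shock and rarefaction curves coincide.
* $E=\{w\in J_1\times\dots\times J_n\}$ is a compact box in $\Omega$, and $\max_E\lambda_i<\min_E\lambda_{i+1}$.

For $k\in G$ the $k$-curves are straight [Te], and we call them *$k$-lines*. Indeed, along such a curve the Rankine–Hugoniot condition gives
$$0=\big(u(h)-u(-h)\big)\wedge\big(f(u(h))-f(u(-h))\big)=\tfrac43h^4\lambda_k'\,u'\wedge u''+O(h^5).$$
The $j$-curves, $j\in L$, need not be straight.

An *entropy pair* is a pair $(\eta,q)$ of Lipschitz functions of the state with $dq=\lambda_i\,d\eta$ along every $i$-curve. It is *admissible* if $\eta$ is a convex function of $u$ on every $k$-line, $k\in G$. An *entropy solution* is an $E$-valued function $u\in C([0,T);L^1_{\rm loc})$ such that
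$$\eta(u)_t+q(u)_x\le0$$
in distributions for every admissible pair. In particular, it is a weak solution of (1) and satisfies the entropy inequality for every convex entropy.

**Theorem.** *For every $u_0\in L^\infty(\mathbb R;E)$ there is exactly one entropy solution $t\mapsto S_tu_0$, $t\ge 0$, with initial value $u_0$. The maps $S_t$ form a semigroup with the following properties.*

*(i) If $u_\ell\to u_0$ in $L^1_{\rm loc}$ and $t_\ell\to t$, then $S_{t_\ell}u_\ell\to S_tu_0$ in $L^1_{\rm loc}$.*

*(ii) Every trajectory is an entropy solution.*

*(iii) If $u_0$ is piecewise constant, then for small $t$ the function $S_tu_0$ is obtained by piecing together the solutions of the Riemann problems.*

*No other semigroup has these properties. For data of bounded variation, $S_tu_0$ is the limit of the front tracking approximations.*

### Previous results

The existence and uniqueness of a semigroup satisfying (i)–(iii) is the main theorem of Bianchini [Bi]. His proof builds on the Lipschitz semigroup for BV data of Baiti and Bressan [BB], and on the work of Bressan and Goatin [BG], who treated $L^\infty$ data when $L=\emptyset$. It computes the shift differential of front tracking solutions by rearranging wave patterns. It then derives estimates on characteristics and on decay, and integrates along paths of approximate solutions.

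I know of no other proof of the general theorem. Bressan, Marconi and Vaidya [BMV, §4] give a more direct proof, also by shifts, for $n=2$ and $L=\emptyset$. The chromatography system is treated by transport methods in [ACFS]. For $G=\emptyset$, Li, Peng and Ruiz [LPR] construct $L^\infty$ solutions, and prove uniqueness when the weights $N_i$ of §2 all coincide; see also [PY].

### What is new

The proof is new. Its main steps are a min–max formula (Proposition 4) and a spanning lemma for entropies (Lemma 1), which together reduce uniqueness to the intermediate value theorem. Front tracking serves only to produce one solution for BV data, and two approximate solutions are never compared. No result of the papers above is assumed.

The conclusion is also stronger than that of [Bi]. Uniqueness holds for individual solutions, not only for semigroups. We also do not use the additional assumption of [Bi] that the waves of each Riemann problem are linearly independent.

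The arXiv version of [Bi] does not define "entropic" for $L^\infty$ solutions. It derives uniqueness from (iii) and the convergence of front tracking. Our definition imposes the entropy inequalities that Lax's Riemann solutions satisfy. Section 6 proves uniqueness also in the sense of [Bi], and under an Oleinik condition as in [BG]. Whether the fully convex entropies alone determine an individual solution is addressed neither here nor in [Bi].

Several ingredients are classical. The weights $N_i$ are due to Tsarev and Serre [Ts, Se], and their potentials serve as Lagrangian coordinates in [LPR]. The entropies $|\theta_a|$ below extend the Kruzhkov-type entropies of Temple systems [Se]. Testing an entropy inequality with a truncated potential is an idea from the scalar theory [DOW]. The use of bi-Lipschitz transport to control the linearly degenerate fields is from [Bi].

Throughout, $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $f$ and $E$.

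## 2. Conserved entropies

Fix a slightly larger compact box $B=\{w\in I_1\times\dots\times I_n\}\subset\Omega$, with $J_i$ in the interior of $I_i$. For $k\in G$, straightness means that $\partial_k^2u=\beta_k\partial_ku$ for a scalar function $\beta_k$.

Let $\mathcal H$ be the space of smooth entropies on $B$ that are affine on all $k$-lines, that is, $\partial_k^2\eta=\beta_k\partial_k\eta$ for all $k\in G$. It contains the constants and the components of $u$. If $\eta\in\mathcal H$, then both $\pm\eta$ are admissible, so entropy solutions conserve $\eta$.

Equating the mixed derivatives of the flux shows that every smooth entropy, including $u$ itself, satisfies
$$\partial_i\partial_j\eta=\Gamma_{ij}\partial_i\eta+\Gamma_{ji}\partial_j\eta,\qquad \Gamma_{ij}=\frac{\partial_j\lambda_i}{\lambda_j-\lambda_i}\qquad(i\ne j). \tag{2}$$

### Linearly degenerate fields

Let $j,l\ne i$, with either $j\neq l$ or $j=l\in G$. In the basis $\partial_1u,\dots,\partial_nu$, the vector $\partial_l\partial_ju$ has no $\partial_iu$ component. By (2), the $\partial_iu$ component of $\partial_l\partial_j\partial_iu$ is therefore $\partial_l\Gamma_{ij}+\Gamma_{ij}\Gamma_{il}$.

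For $j\ne l$, symmetry gives $\partial_l\Gamma_{ij}=\partial_j\Gamma_{il}$. So for every $i$ there is a smooth $N_i>0$ on $B$ with
$$\partial_jN_i=\Gamma_{ij}N_i,\quad\text{equivalently}\quad\partial_j(\lambda_iN_i)=\lambda_j\partial_jN_i\qquad(j\ne i).$$
For $j=l=k\in G$, comparison with $\partial_i(\beta_k\partial_ku)$ gives $\partial_k\Gamma_{ik}+\Gamma_{ik}^2=\beta_k\Gamma_{ik}$, that is, $\partial_k^2N_i=\beta_k\partial_kN_i$. Since $\partial_j\lambda_j=0$ for $j\in L$, we conclude that
$$N_j\,g(w_j)\in\mathcal H,\ \text{ with flux }\lambda_jN_j\,g(w_j),\qquad j\in L,\ g\in C^\infty(I_j). \tag{3}$$

### Genuinely nonlinear fields

Fix $k\in G$ and put $R=\partial_ku/N_k$. For $a\in I_k$, let $w^a$ be $w$ with its $k$-th coordinate replaced by $a$. Since $k$-lines are straight, we can define scalars $\theta_a=\theta_{k,a}$ and $q_a$, smooth in $(a,w)$, by
$$u(w)=u(w^a)+\theta_a(w)R(w^a),\qquad f(w)=f(w^a)+q_a(w)R(w^a).$$
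For a scalar equation these are $u-a$ and $f(u)-f(a)$.

We claim that $\theta_a\in\mathcal H$, with flux $q_a$. Let $j\ne k$. By (2), $\partial_jR=\Gamma_{jk}\partial_ju/N_k$ is parallel to $\partial_ju$. If $j\in G$, so are $\partial_j^2R$ and $\partial_j^2u$. Hence, modulo $\partial_ju(w^a)$,
$$\partial_ju(w)\equiv\partial_j\theta_a\,R(w^a),\qquad \partial_jf(w)\equiv\partial_jq_a\,R(w^a),$$
and, if $j\in G$,
$$\partial_j^2u(w)\equiv\partial_j^2\theta_a\,R(w^a).$$
For $j=k$ these three relations are equalities. Thus $\partial_jq_a=\lambda_j\partial_j\theta_a$ for all $j$, and $\partial_j^2\theta_a=\beta_j\partial_j\theta_a$ for $j\in G$. This proves the claim.

From now on a prime denotes $\partial/\partial a$. The derivatives $\theta_a'$ and $\theta_a''$ also lie in $\mathcal H$, with fluxes $q_a'$ and $q_a''$.

On each $k$-line, $\theta_a$ is an increasing affine coordinate that vanishes at $w^a$, and $\theta_a'=-N_k$ at $a=w_k$. The shock speed $\sigma_a=q_a/\theta_a$ is the average of $\lambda_k$ over the segment from $u(w^a)$ to $u(w)$. It is therefore smooth in $(a,w)$, and
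$$c\le\frac{\theta_a}{w_k-a}\le C,\qquad \sigma_a'>0,\qquad \sigma_a=\lambda_k\ \text{ at }a=w_k. \tag{4}$$

### These entropies span $\mathcal H$

**Lemma 1.** *Fix points $p_k\in I_k$ for $k\in G$, and probability measures $\nu_j$ on $I_j$ for $j\in L$. Every $\eta\in\mathcal H$ can be written as*
$$\eta=\gamma+\sum_{k\in G}\alpha_k\theta_{k,p_k}+\sum_{j\in L}N_j\,g_j(w_j), \tag{5}$$
*with constants $\gamma,\alpha_k$ and smooth functions $g_j$ satisfying $\int g_j\,d\nu_j=0$.*

*Proof.* Suppose first that each $\nu_j$ is the Dirac mass at some $p_j$, and put $p=(p_1,\dots,p_n)$. On the $i$-curve through $p$, all terms of (5) vanish except $\gamma$ and the term of index $i$. Since $\eta$ is affine on $k$-lines, exactly one choice of $(\gamma,\alpha,g)$ with $g_j(p_j)=0$ makes (5) true on these $n$ curves.

The difference $e$ of the two sides solves (2), and $\partial_ie=0$ on the $i$-curve through $p$. Let $\omega(r)$ be the maximum of $|\nabla_w e|$ on $B\cap\{\sum_i|w_i-p_i|\le r\}$. Integrate (2) for $\partial_ie$, starting on that curve and moving the other coordinates one at a time. This gives $\omega(r)\le C\int_0^r\omega$, so $e=0$ by Gronwall's lemma. For Dirac masses, then, the expansion exists and is unique.

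Now let $V$ be the space of all $(\gamma,\alpha,g)$, with no constraint on $g$, and let $\Sigma:V\to\mathcal H$ be the right side of (5). We have shown that $\Sigma$ is bijective on a subspace of codimension $|L|$. So $\Sigma$ is onto and $\dim\ker\Sigma=|L|$.

The subspace $V_\nu=\{\int g_j\,d\nu_j=0\text{ for all }j\}$ also has codimension $|L|$. It meets $\ker\Sigma$ only in $0$: for an element of $V_\nu$, each $g_j$ has a zero $p_j$, and uniqueness in the Dirac case applies. Hence $V=V_\nu\oplus\ker\Sigma$, and $\Sigma(V_\nu)=\mathcal H$. ∎

**Lemma 2.** *After multiplying $(\theta_a,q_a)$ by a smooth positive function of $a$, we have $\theta_a'<0$ on $I_k\times B$.*

*Proof.* Fix $a$, and let $\mu$ be a probability measure on $B$ with $\int\theta_a\,d\mu=0$. Put $p_k=a$. For the other $l\in G$, use (4) and the intermediate value theorem to choose $p_l$ with $\int\theta_{l,p_l}\,d\mu=0$. Let $\nu_j$ be the normalized image of $N_j\mu$ under $w_j$. Expand $\eta=\theta_a'$ as in (5), and choose a zero $p_j$ of each $g_j$. Then
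$$\int\theta_a'\,d\mu=\gamma=\theta_a'(p)=-N_k(p)<0.$$

So the convex hull of the compact set $(\theta_a,\theta_a')(B)\subset\mathbb R^2$ misses the ray $\{0\}\times[0,\infty)$. A line strictly separates them, and by tilting it slightly we may assume it is not vertical. This gives $h\in\mathbb R$ with $\theta_a'+h\theta_a<0$ on $B$. The same $h$ works for nearby $a$, so a partition of unity gives a smooth choice $h(a)$. Multiply by $\exp\int^a h$. ∎

We use this normalization from now on. It does not affect (4) or Lemma 1.

## 3. Representation formulas

Let $u$ be an entropy solution. Each $\eta\in\mathcal H$, with flux $q$, has a Lipschitz *potential* $\Phi_\eta$ defined by
$$\partial_x\Phi_\eta=\eta(u),\qquad\partial_t\Phi_\eta=-q(u),\qquad\Phi_\eta(0,0)=0.$$
By time continuity of $u$, the first identity holds at every fixed time, including $t=0$.

Suppose $\rho\in\mathcal H$ is positive, with flux $\rho v$, and put $Y=\Phi_\rho$. Then $(t,Y)$ are bi-Lipschitz coordinates, and in these coordinates $\partial_t\Phi_\eta=\eta v-q$ almost everywhere. By continuity, for any constant $b$,
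$$\eta v-q\ge b\ \text{ on }E\quad\Longrightarrow\quad\Phi_\eta-bt\ \text{ is nondecreasing in $t$ on every level line of }Y. \tag{6}$$

### Linearly degenerate fields

For $j\in L$, take $\rho=N_j$ and $v=\lambda_j$. Let $(0,y_j(t,x))$ be the foot of the level line through $(t,x)$. The maps $y_j(t,\cdot)$ are increasing and uniformly bi-Lipschitz, and $|y_j(t,x)-x|\le Ct$. The entropies (3) satisfy $\eta v-q=0$, so
$$\Phi_{N_jg}(t,x)=\Phi_{N_jg}(0,y_j(t,x)),\qquad w_j(t,x)=w_j(0,y_j(t,x)). \tag{7}$$
The second identity holds for every $t$ and a.e. $x$. It follows from the first by taking $g(w_j)=w_j$ and differentiating with respect to $Y$.

### Genuinely nonlinear fields

Fix $k\in G$ and write $\phi_a=\Phi_{\theta_a}$. This is smooth in $a$, and $\phi_a',\phi_a''$ are the potentials of $\theta_a',\theta_a''$. For $P=(t,x)$ and $Q=(s,y)$ with $\tau=t-s>0$, put
$$K(a)=\phi_a(Q)-\phi_a(P),\qquad M(P,Q)=\max_{a\in I_k}K(a).$$
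For a scalar equation with potential $U$, we have $K(a)=U(Q)-U(P)+a(x-y)-\tau f(a)$. The next lemma replaces Jensen's inequality and the concavity of this function.

**Lemma 3.** *There is a constant $\kappa>0$ such that:*

*(a) $M(P,Q)\ge0$.*

*(b) If $M(P,Q)<\kappa\tau$, then $K$ has a unique maximizer $a$.*

*(c) If $M(P,Q)=0$, then $K(b)\le-c\tau(b-a)^2$ for all $b\in I_k$.*

*Proof.* Fix $a$. We apply (6) with $\rho=-\theta_a'$, for which $v=q_a'/\theta_a'=\sigma_a+\theta_a\sigma_a'/\theta_a'$. Set
$$h_0=\theta_av-q_a=\theta_a^2\sigma_a'/\theta_a',\qquad h_2=\theta_a''v-q_a''.$$
Then $h_0<0$ unless $a=w_k$. At $a=w_k$ we have $h_0=0$ and $h_2=-2\theta_a'\sigma_a'>0$. By compactness, there is $\Lambda>0$ with $h_2-\Lambda h_0\ge c$ on $I_k\times B$.

Let $(s,y^*)$ lie on the level line of $\phi_a'$ through $P$. If $y=y^*$, then (6) gives
$$K'(a)=0,\qquad K(a)\ge0,\qquad K''(a)\le\Lambda K(a)-c\tau. \tag{8}$$
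For general $y$ we have $K'(a)=\int_{y^*}^y\theta_a'(u(s,\xi))\,d\xi$. So $K'(a)$ has the sign of $y^*-y$, and $|y-y^*|\le C|K'(a)|$. Since $K$ and $K''$ are Lipschitz in $y$, it follows that
$$K''\le\Lambda K+C|K'|-c\tau\quad\text{on }I_k. \tag{9}$$

(a) Let $a$ be a maximizer. If it is interior, then $y=y^*$ and (8) applies. If $a=\min I_k$, then $K'(a)\le0$, so $y\ge y^*$. In this case $\theta_a>0$ on $E$, so $K(a)$ is increasing in $y$, and (8) again gives $K(a)\ge0$. The case $a=\max I_k$ is symmetric.

(b) Take $\kappa=c/\Lambda$, with $c$ from (9). Then $K''<0$ at every critical point, so $K$ has no interior local minimum. Hence its maximizer $a$ is unique, and $K$ is monotone on each side of $a$.

(c) To the right of $a$ we have $K\le0$ and $K'\le0$, so (9) gives $(e^{Cb}K'(b))'\le-c\tau e^{Cb}$. Integrating from $a$ gives $K'(b)\le-c\tau(b-a)$, and a second integration gives the claim. The left side is symmetric. ∎

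**Proposition 4 (Hopf–Lax formula).** *For all $t>0$ and all $x$,*
$$\min_{y\in\mathbb R}\ \max_{a\in I_k}\ \big[\phi_a(0,y)-\phi_a(t,x)\big]=0.$$

*Proof.* Taking for $a$ the endpoints of $I_k$, which lie outside $J_k$, gives $M(P,Q)\ge c|x-y|-C\tau$. Hence the minimum
$$m(\tau)=\min_yM(P,(t-\tau,y))\ge0$$
is attained, and is continuous in $\tau$ and $P$. It suffices to prove $m(t)=0$ for almost every $P=(t,x)$.

*Step 1: $m(\tau)=o(\tau)$.* Call a point *regular* if all the $\phi_a$ are differentiable there, uniformly in $a$, with $d\phi_a=\theta_a\,(dx-\sigma_a\,dt)$. Almost every point is regular, by Rademacher's theorem for rational $a$ and the bound $\operatorname{Lip}(\phi_a-\phi_b)\le C|a-b|$.

Let $P$ be regular, and take $Q=P-\tau(1,\lambda_k(u(P)))$. Then
$$K(a)=-\tau\,\theta_a(\lambda_k-\sigma_a)+o(\tau),$$
and $\theta_a(\lambda_k-\sigma_a)\ge0$ by (4). Thus $m(\tau)=o(\tau)$ as $\tau\to0$.

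*Step 2: an interior minimum.* Suppose $m(t)>0$. Since $m(\tau)/\tau$ is continuous and tends to $0$, there is $\tau_1\le t$ with $m(\tau_1)>0$ and $m(\tau)<\kappa\tau$ on $(0,\tau_1]$. The minimum of $m(\tau)+\delta/\tau$ on $(0,\tau_1]$ tends to $0$ with $\delta$. So we can fix $\delta>0$ for which it is attained at some $\tau_0<\tau_1$.

Let $Q_0=(s_0,y_0)$ realize $m(\tau_0)$, and define
$$F(Q)=M(P,Q)+\frac{\delta}{t-s}+|Q-Q_0|^2.$$
Near $Q_0$ we have $F(Q)\ge F(Q_0)+|Q-Q_0|^2$.

By Lemma 3(b), $K$ has a unique maximizer $a$ when $Q=Q_0$. Hence the maximizers $b$ belonging to $Q$ tend to $a$ as $Q\to Q_0$. At a regular point $Q$ where $M(P,\cdot)$ is differentiable, its gradient is $\nabla\phi_b(Q)$, because $\phi_b-\phi_b(P)$ touches it from below. Put $\varepsilon=\delta/\tau_0^2$. Then, almost everywhere,
$$F_s=\varepsilon-\sigma_a\theta_a+o(1),\qquad F_y=\theta_a+o(1)\qquad\text{as }Q\to Q_0, \tag{10}$$
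where $\sigma_a$ and $\theta_a$ are evaluated at $u(Q)$.

*Step 3: the entropy inequality.* The pair $(|\theta_a|,\sigma_a|\theta_a|)$ is admissible. Indeed, it is Kruzhkov's pair on each $k$-line, and $\theta_a$ has constant sign on each $i$-curve with $i\neq k$. Choose $A>0$ with $A\varepsilon\ge\max|\sigma_a|$, and take
$$\eta=1+A|\theta_a|,\qquad q=A\sigma_a|\theta_a|.$$
By (10), almost everywhere near $Q_0$,
$$\eta F_s+qF_y=\varepsilon-\sigma_a\theta_a+A\varepsilon|\theta_a|+o(1)\ge\varepsilon/2.$$
For small $h>0$, let $\zeta=(F(Q_0)+h-F)_+$ near $Q_0$, extended by zero. This is a nonnegative Lipschitz function supported in $|Q-Q_0|\le\sqrt h$. The entropy inequality gives
$$0\le\iint(\eta\zeta_s+q\zeta_y)\le-\tfrac\varepsilon2\,\big|\{\zeta>0\}\big|<0,$$
a contradiction. ∎

**Corollary 5 (Oleinik estimate).** *For $k\in G$, $t>0$ and Lebesgue points $x<z$ of $u(t,\cdot)$,*
$$w_k(t,z)-w_k(t,x)\le C(z-x)/t. \tag{11}$$

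*Proof.* For $P=(t,x)$, choose $Q=(0,y)$ with $M(P,Q)=0$, and let $a(x)$ be the maximizer of $K$. For any $z\in\mathbb R$, Lemma 3(a) provides $b$ with
$$0\le\phi_b(Q)-\phi_b(t,z)=K(b)-\int_x^z\theta_b,$$
where the integral is taken at time $t$. By Lemma 3(c),
$$\int_x^z\theta_{a(x)}\le-ct\,(b-a(x))^2+C|b-a(x)|\,|z-x|\le C(z-x)^2/t.$$
At a Lebesgue point $x$, letting $z\to x$ from both sides gives $\theta_{a(x)}(u(t,x))=0$. Thus $a(x)=w_k(t,x)$.

Now add the same inequality with $x$ and $z$ exchanged:
$$\int_x^z\big(\theta_{a(x)}-\theta_{a(z)}\big)\le C(z-x)^2/t.$$
If $a(z)>a(x)$, the integrand is at least $c\,(a(z)-a(x))$ by Lemma 2. This proves (11). ∎

## 4. Uniqueness and continuous dependence

**Proposition 6.** *Two entropy solutions $u,\tilde u$ on $[0,T)$ with the same initial value $u_0$ coincide.*

*Proof.* Their potentials agree at time $0$. Fix $P=(t,x)$ with $t>0$, and put
$$D(\eta)=\Phi_\eta(P)-\tilde\Phi_\eta(P).$$
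This does not depend on the additive constant in the flux. It is a linear functional on $\mathcal H$, and $D(1)=0$.

Let $k\in G$. Proposition 4 for $u$ gives $y$ such that $\phi_a(P)\ge\phi_a(0,y)$ for all $a$. Lemma 3(a) for $\tilde u$ gives one $a$ such that $\phi_a(0,y)\ge\tilde\phi_a(P)$. For this $a$ we have $D(\theta_{k,a})\ge0$. By symmetry, $D(\theta_{k,b})\le0$ for some $b$. Hence $D(\theta_{k,p_k})=0$ for some $p_k\in I_k$.

Let $j\in L$. By (7),
$$D\big(N_jg(w_j)\big)=\int_{\tilde y_j(P)}^{y_j(P)}N_j(u_0)\,g(w_j(u_0))\,dy=d_j\int g\,d\nu_j,$$
for a number $d_j$ and a probability measure $\nu_j$ that do not depend on $g$.

Lemma 1, with these $p_k$ and $\nu_j$, shows that $D=0$ on $\mathcal H$. In particular, the components of $u$ and $\tilde u$ have the same potentials at $P$. Since $P$ is arbitrary, differentiation in $x$ gives $u=\tilde u$. ∎

**Proposition 7.** *Let $u^\ell$ be entropy solutions on $[0,\infty)$ with $u^\ell(0)\to u_0$ in $L^1_{\rm loc}$. Then $u^\ell$ converges in $C([0,T];L^1_{\rm loc})$, for every $T$, to an entropy solution with initial value $u_0$.*

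*Proof.* We first show that $\{w_i^\ell(t):\ell\ge1,\ 0\le t\le T\}$ is precompact in $L^1_{\rm loc}$ for each $i$.

For $j\in L$, use (7). The initial values form a precompact set in $L^1_{\rm loc}$. The maps $y_j^\ell(t,\cdot)$ are uniformly bi-Lipschitz and precompact for locally uniform convergence. Composition is jointly continuous on such sets, as one sees by approximating the outer function in $L^1_{\rm loc}$ by a continuous one.

For $k\in G$ and $t\ge t_0>0$, estimate (11) bounds the local variation of $w_k^\ell(t)$, which gives precompactness. To handle small times, note that the entropy inequality for $|\theta_a|$ and (4) give
$$\int_J|w_k^\ell(t)-a|\,dx\le C\int_J|w_k^\ell(0)-a|\,dx+Ct$$
for every bounded interval $J$ and every $a\in I_k$. Sum this over the pieces of an $I_k$-valued step function $\psi$ to get
$$\|w_k^\ell(t)-w_k^\ell(0)\|_{L^1(J)}\le C\|w_k^\ell(0)-\psi\|_{L^1(J)}+C_\psi t.$$
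Finitely many $\psi$ approximate all the initial values to any given accuracy. So the left side tends to $0$ with $t$, uniformly in $\ell$. This proves precompactness for $0\le t\le T$.

By (1), the maps $t\mapsto u^\ell(t)$ are equicontinuous with values in distributions. On a compact subset of $L^1_{\rm loc}$ the two topologies agree. The Arzelà–Ascoli theorem therefore gives precompactness in $C([0,T];L^1_{\rm loc})$. Every limit is an entropy solution with initial value $u_0$, so the whole sequence converges by Proposition 6. ∎

## 5. Existence and proof of the theorem

We recall the standard construction for BV data, as in [BB].

**Riemann problems.** A Riemann problem in $E$ is solved by changing $w_1,\dots,w_n$ in turn from their left to their right values. The $i$-wave is a contact discontinuity if $i\in L$. If $i\in G$, it is a shock when $w_i$ decreases and a rarefaction when $w_i$ increases. All states stay in $E$, and the separation of speeds orders the waves.

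Any jump along an $i$-curve satisfies the Rankine–Hugoniot condition, with a speed $\sigma$ that is an average of $\lambda_i$. For an admissible pair, its entropy production is
$$[q]-\sigma[\eta]=\int_{\rm left}^{\rm right}(\lambda_i-\sigma)\,d\eta. \tag{12}$$
This vanishes for a contact discontinuity. For a shock, use an increasing affine coordinate $r$ on the line. Both $\lambda_i-\sigma$ and $d\eta/dr$ are nondecreasing in $r$, the first has mean zero, and $r$ decreases from left to right. So (12) is nonpositive. Thus Riemann solutions are entropy solutions.

**Front tracking.** Let $u_0$ have bounded variation. Choose a finite grid of mesh at most $\delta$ in each $J_i$, and grid-valued step functions $u_0^\delta\to u_0$ of uniformly bounded variation. Solve the Riemann problems as above, but replace each rarefaction by jumps between consecutive grid values, moving at their Rankine–Hugoniot speeds. Repeat whenever fronts meet. By the triangle inequality, the total variation of each $w_i$ never increases.

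There are finitely many interactions. To see this, measure the size of a front in grid steps, and define:

* $Z_1$, the total size of the fronts;
* $Z_2$, the sum of the products of sizes over pairs of fronts in which the left one belongs to a higher family;
* $Z_3$, the number of fronts.

If an interaction does not lower $Z_1$, it preserves the total size of each family. If it involves different families, it then lowers $Z_2$. Otherwise it involves jumps of one family and one sign. These must be shocks, since adjacent contact discontinuities of one family are parallel and adjacent increasing jumps diverge. The shocks merge, which preserves $Z_2$ and lowers $Z_3$. So $(Z_1,Z_2,Z_3)\in\mathbb N^3$ decreases lexicographically at each interaction, and this can happen only finitely often.

The resulting functions $u^\delta$ have uniformly bounded variation and are uniformly Lipschitz in time for the $L^1$ distance. By Helly's theorem, a subsequence converges in $C([0,T];L^1_{\rm loc})$ for every $T$. Only the increasing jumps of genuinely nonlinear families can make (12) positive, and each contributes at most $C_\eta\delta\,|[w_k]|$. Their total contribution per unit time is $O(\delta)$. So the limit is an entropy solution. By Proposition 6, the whole family $u^\delta$ converges to it.

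**Proof of the theorem.** BV functions are dense in $L^\infty(\mathbb R;E)$ for the $L^1_{\rm loc}$ topology. Proposition 7 therefore gives an entropy solution for every $u_0$, and Proposition 6 shows that it is unique. This defines $S$ and proves (ii).

Uniqueness gives the semigroup law, and shows that any semigroup satisfying (ii) equals $S$. Property (i) follows from Proposition 7 and the time continuity of the limit. For piecewise constant data, the Riemann solutions pieced together form an entropy solution until two waves meet. So (iii) follows from Proposition 6. ∎

## 6. Two other forms of uniqueness

This section is not needed for the theorem. It relates our notion of solution to those of [Bi] and [BG].

**Uniqueness through front tracking.** Let $\tilde S$ be a semigroup satisfying (i), with no entropy condition assumed. If its trajectories from step functions are limits of front tracking approximations, then $\tilde S=S$ by §5 and density. In particular, $S$ is the semigroup of [Bi].

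The same conclusion holds if $\tilde S$ satisfies (i) and (iii) and is $L^1$-Lipschitz on each set of data of uniformly bounded variation, locally uniformly in time. This is Bressan's argument [Br]. Given a step function $u_0$, choose grids containing its values and take $u_0^\delta=u_0$. By (iii), for each $s$ and all small $h>0$, the functions $\tilde S_hu^\delta(s)$ and $u^\delta(s+h)$ differ only inside rarefaction fans, and by $O(\delta h)$ in $L^1$. So the continuous curve $s\mapsto\tilde S_{t-s}u^\delta(s)$ has upper right speed $O(\delta)$. Its endpoints are $\tilde S_tu_0$ and $u^\delta(t)$, so $u^\delta(t)\to\tilde S_tu_0$.

**Uniqueness under the Oleinik condition.** Let $u\in C([0,\infty);L^1_{\rm loc})$ be an $E$-valued weak solution that conserves the entropies (3) and satisfies (11) with some constant. Then $u(t)=S_tu(0)$.

To prove this, apply Lemma 1 with Dirac masses to the components of $u$. The vector coefficients $\alpha_k$ are nonzero multiples of $\partial_ku(p)$, so they are linearly independent. Hence each $\theta_{k,p_k}$ is a linear combination of constants, components of $u$ and entropies (3). Thus all of $\mathcal H$ is conserved.

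The only other use of the entropy inequalities in the proof of Proposition 6 is Step 3 of Proposition 4, which we replace as follows. Let $b$ be a maximizer for $Q=(s_0,y)$. Minimality of $y_0$ gives $\int_{y_0}^y\theta_b\ge0$ at time $s_0$, and $b\to a$ as $y\to y_0$. The one-sided limits of $w_k$ exist by (11), so
$$w_k(s_0,y_0-)\le a\le w_k(s_0,y_0+).$$
Average (11) over a short interval to the left of a point, and use time continuity. This shows that the essential upper limit of $w_k$ at $Q_0$ is at most $w_k(s_0,y_0-)$. Likewise, its essential lower limit is at least $w_k(s_0,y_0+)$. So $\theta_a\to0$ at $Q_0$, and (10) gives $F_s\ge\varepsilon/2$ almost everywhere near $Q_0$. This contradicts the minimality of $F$ at $Q_0$.
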